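\documentclass[12pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{ut}{Theorem}
\newtheorem{uc}[ut]{Corollary}
\newtheorem{up}{Proposition}
\newtheorem{obs}{Observation}
\newtheorem{ucl}{Claim}
\theoremstyle{definition}
\newtheorem{ur}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Sig}{\mathbf\Sigma^0}
\newcommand{\Pii}{\mathbf\Pi^0}

\begin{document}

\title{Mahler's classification and Borel sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Mahler's $S$-numbers form a $\Sig_4$-complete set and his $T$-numbers a $\Pii_4$-complete set, closing the gap left by Ki in 1995. The $S$-numbers with a given value of $\limsup w_n/n$, and the $T$-numbers of a given finite order, turn out to be $\Pii_5$-complete and all homeomorphic to one another.
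\end{abstract}

\maketitle

\section{Introduction}

For a real number $\xi$, Mahler's exponent $w_n(\xi)$ is the supremum of all $w$ such that
$$0<|P(\xi)|\leq H(P)^{-w}$$
for infinitely many integer polynomials $P$ of degree at most $n$. Here $H(P)$ is the largest modulus of a coefficient of $P$. Using these exponents and $w(\xi)=\limsup_n w_n(\xi)/n$, Mahler \cite{mah} divided the numbers into four classes. The class $A$ is given by $w(\xi)=0$ and consists of the algebraic numbers. The class $S$ is given by $0<w(\xi)<\infty$. A number with $w(\xi)=\infty$ belongs to $T$ if every $w_n(\xi)$ is finite, and to $U$ otherwise.

The problem of locating these classes in the Borel hierarchy was taken up by Ki \cite{ki} in 1995. He showed that $A$ is $\Sig_2$-complete and $U$ is $\Sig_3$-complete. For the other two classes he obtained bounds: $S$ is $F_{\sigma\delta\sigma}$, while $T$ is $G_{\delta\sigma\delta}$ and not $G_{\delta\sigma}$. The last statement rests on Schmidt's proof that $T$-numbers exist \cite{sch}. We find the exact classes.\footnote{The abstract of the thesis \cite{kith} describes $T$ as $\Pii_3$-complete. The bounds quoted here are those of the journal article. By Theorem \ref{t1}, $T$ is not a $\Pii_3$-set.}

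\begin{ut}\label{t1}
$S$ is $\Sig_4$-complete and $T$ is $\Pii_4$-complete.
\end{ut}

Thus $S$ is not $G_{\delta\sigma\delta}$ and $T$ is not $F_{\sigma\delta\sigma}$. The theorem holds for complex $S$- and $T$-numbers as well, and with it all four of Mahler's classes are located.

\begin{figure}[h]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}\hline
$A$ & $U$ & $S$ & $T$\\ \hline
$F_\sigma$ \cite{ki} & $G_{\delta\sigma}$ \cite{ki} & $F_{\sigma\delta\sigma}$ (Theorem \ref{t1}) & $G_{\delta\sigma\delta}$ (Theorem \ref{t1})\\ \hline
\end{tabular}
\caption{Exact Borel classes in Mahler's classification.}
\end{figure}

The proof also shows that no simpler set can separate $T$ from $S$.

\begin{uc}\label{c2}
Every $F_{\sigma\delta\sigma}$-subset of $\R$ which contains all the $T$-numbers contains an $S$-number.
\end{uc}

We then turn to the usual subdivisions of $S$ and $T$ by the growth of the exponents. For $1\leq t<\infty$ and $1\leq\tau\leq\infty$ put
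$$S_t=\{\xi\in\R:w(\xi)=t\},\qquad T_\tau=\Big\{\xi\in T:\limsup_{n\to\infty}\frac{\log w_n(\xi)}{\log n}=\tau\Big\}.$$
The elements of $T_\tau$ are the $T$-numbers of \textit{order} $\tau$. Almost every number is in $S_1$ \cite{spr}, and R.\,C.~Baker \cite{bak} refined Schmidt's construction to produce $T$-numbers of each order $\tau\geq 3$; see \cite[Chapter 7]{bug} and \cite[Section 2.1]{schl}. With one exception, these sets lie a level higher than $S$ and $T$.

\begin{ut}\label{t3}
The sets $S_t$ and $T_\tau$, where $t,\tau\in[1,\infty)$, are $\Pii_5$-complete and mutually homeomorphic. The set $T_\infty$ is $\Pii_4$-complete and homeomorphic to $T$.
\end{ut}

These Borel classes are topological invariants, so $T_\infty$ is not homeomorphic to any other $T_\tau$.

\subsection*{Ideas in the proofs}
Our starting point is Lipham's proof that escaping sets of exponential maps are not $G_{\delta\sigma}$ \cite{lip}, which in turn adapts a classical argument for $\Q^\omega$. Lipham sorts escaping points into a tree of strata, each defined by finitely many lower bounds on the orbit that take effect at specified times. He proves that a stronger bound cuts out a nowhere dense part of a stratum, by making an orbit dip at a late time without violating the bounds already imposed. The point he needs is then found along a branch of the tree.

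Our strata are defined by finitely many bounds $|P(x)|\geq H(P)^{-v}$, each taking effect at a specified height. A dip is a close approach to an algebraic number of large height. To get beyond the third Borel level we allow a branch to give up some of its bounds, as in a finite injury argument.

The main difficulty is to make a dip in degree $n$ that does no harm in the other degrees. Like Schmidt, we use images of a fixed algebraic number under rational affine maps. But the upper bounds for $w_m$ that come from \cite{sch,bak} grow at least like $m^3$, so they cannot show that a branch ends at an $S$-number. We instead regard translation by dyadic rationals as a $2$-adic unipotent flow. We then apply the non-divergence method of Kleinbock and Margulis \cite{km}, in the form due to Kleinbock and Tomanov \cite{kt}. Finally, as in \cite{lip}, the homeomorphisms come from a local form of the complexity result and a uniqueness theorem, in our case that of Steel \cite{ste}.

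\section{Preliminaries}

\subsection{Mahler's exponents}
We write $\N=\{1,2,\ldots\}$, $x^+=\max\{x,0\}$, and $\lambda$ for Lebesgue measure. The following results are due to Dirichlet, Sprind\v zuk \cite{spr} and Schmidt \cite{sch2}, respectively. See also \cite[Theorems 2.5, 2.8 and 2.10]{bug2}.

\begin{up}\label{p1}\
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $w_m(x)\geq m$ for every transcendental $x\in\R$.
\item $w_m(x)=m$ for almost every $x\in\R$.
\item Let $\gamma$ be a real algebraic number of degree $n$, let $0\leq e<n$ be an integer, and let $\eta>0$. There is $c>0$ such that $|P(\gamma)|\geq cH(P)^{-e-\eta}$ for all non-zero $P\in\Z[X]$ of degree at most $e$.
\end{enumerate}
\end{up}

For $m,N\in\N$ and $v>0$ define the closed set
$$F(m,v,N)=\bigcap\big\{\{x\in\R:|P(x)|\geq H(P)^{-v}\}:P\in\Z[X],\ \deg P\leq m,\ H(P)\geq N\big\}.$$

\begin{ur}\label{r1}
$F(m,v,N)$ contains no algebraic number of degree at most $m$, as one sees by taking large multiples of the minimal polynomial. For transcendental $x$,
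$$w_m(x)=\inf\{v>0:x\in F(m,v,N)\text{ for some }N\}.$$
So within the $G_\delta$-set of transcendental numbers, each set $\{w_m<c\}$ is $F_\sigma$ and each set $\{w_m\geq c\}$ is $G_\delta$.
\end{ur}

\subsection{Quantitative non-divergence}
Let $\|\cdot\|$ and $\|\cdot\|_2$ be the maximum norms on $\R^d$ and $\Q_2^d$, and on their exterior powers with the standard bases. The $2$-adic integers $\Z_2$ carry the Haar probability measure.

\begin{up}[{\cite[Theorem 8.3]{kt}}]\label{p2}
For each $d\in\N$ there are $C,\theta>0$ with the following property. Let $g:\R\to\mathrm{GL}_d(\R)$ and $h:\Q_2\to\mathrm{GL}_d(\Q_2)$ have polynomial entries of degree less than $d$, and let $0<\rho<1$. Suppose that
$$\sup_{y\in[0,1]}\|g(y)\mathbf v\|\cdot\sup_{z\in\Z_2}\|h(z)\mathbf v\|_2\geq\rho$$
whenever $\mathbf v=Q_1\wedge\dots\wedge Q_j\neq0$, where $1\leq j\leq d$ and $Q_1,\ldots,Q_j\in\Z[\frac12]^d$. Then for every $\varepsilon>0$ the set
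$$\big\{(y,z)\in[0,1]\times\Z_2:\|g(y)Q\|\cdot\|h(z)Q\|_2<\varepsilon\text{ for some }Q\in\Z[\tfrac12]^d\setminus\{0\}\big\}$$
has measure at most $C(\varepsilon/\rho)^\theta$.
\end{up}

This is the cited theorem for the places $\infty$ and $2$ and the ball $(-2,2)\times\Z_2$. Its assumptions on the space $\R\times\Q_2$ are verified in \cite[1.6 and 1.7]{kt}. Its covolume functions are comparable to $\|g(y)\mathbf v\|\cdot\|h(z)\mathbf v\|_2$. By \cite[Lemmas 2.1, 2.2 and 2.4]{kt} they are therefore `good', with constants depending only on $d$.

\subsection{Borel sets}
We use the notation of \cite[Section 22]{kec}, in which
$$\Sig_3=G_{\delta\sigma},\qquad \Sig_4=F_{\sigma\delta\sigma},\qquad \Pii_4=G_{\delta\sigma\delta},\qquad \Pii_5=F_{\sigma\delta\sigma\delta}.$$
A $\Pii_\nu$-subset $E$ of a Polish space is \textit{$\Pii_\nu$-complete} if every $\Pii_\nu$-subset of the Cantor space $2^\omega$ is the pre-image of $E$ under a continuous map. Such a set is not $\Sig_\nu$. We call $E$ \textit{everywhere $\Pii_\nu$-complete} if its intersection with each non-empty open set is $\Pii_\nu$-complete. The same terms apply with $\Sig_\nu$ and $\Pii_\nu$ exchanged.

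Two standard normal forms will be used.

\begin{up}\label{p3}Let $Z\subset 2^\omega$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $Z$ is $G_\delta$, there is a set $D$ of finite binary strings such that $a\in Z$ if and only if $a\restriction i\in D$ for infinitely many $i$.
\item If $Z$ is $\Pii_4$, there is a sequence of $G_\delta$-sets $Z_n$ such that $a\in Z$ if and only if $a\in Z_n$ for infinitely many $n$.
\end{enumerate}
\end{up}

\begin{proof}
(a) Write $Z=\bigcap_l O_l$ with open sets $2^\omega=O_0\supset O_1\supset\ldots$. For a string $s$, let $\ell(s)$ be the largest $l\leq|s|$ such that all infinite extensions of $s$ lie in $O_l$. The sequence $\ell(a\restriction i)$ is non-decreasing, and it is unbounded exactly when $a\in Z$. Let $D$ consist of the strings at which $\ell$ is larger than at the immediate predecessor.

(b) Every $F_\sigma$-set $\bigcup_i C_i$, with $C_i$ closed, is the disjoint union of the $G_\delta$-sets $C_i\setminus\bigcup_{l<i}C_l$. Now let $G_1,G_2,\ldots$ be $G_\delta$-sets. Each $G_i\setminus\bigcup_{l<i}G_l$ is the intersection of a $G_\delta$-set and an $F_\sigma$-set. Hence $\bigcup_i G_i$ is also a countable disjoint union of $G_\delta$-sets.

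Write $Z$ as the intersection of a decreasing sequence of $\Sig_3$-sets, and partition each of them in this way, allowing empty pieces. Let $(Z_n)$ list the pieces of all these partitions.
\end{proof}

\section{Dyadic translates of an algebraic number}

\subsection{The measures}
In this section we fix a real algebraic integer $\gamma$ of degree $n\geq1$ with minimal polynomial $f$, and a real number $w>0$. For $k\in\N$ put
$$B=2^k\qquad\text{and}\qquad\delta=B^{-n(w+1)}.$$
Let $\mu_k$ be the distribution of
$$x=\gamma+r+\delta y,$$
where $r\in\{0,\frac1B,\ldots,\frac{B-1}B\}$ and $y\in[0,1]$ are independent and uniformly distributed.

\begin{ur}\label{r2}
Each $\mu_k$ is absolutely continuous with respect to $\lambda$. As $k\to\infty$, the measures $\mu_k$ converge weakly to the restriction of $\lambda$ to $[\gamma,\gamma+1]$.
\end{ur}

Fix also $m\in\N$, and set $d=m+1$ and
$$u=\begin{cases}m&\text{if }m<n\\ \max\{m,w\}&\text{if }m\geq n.\end{cases}$$
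Our goal is to show that if $v>u$ and $N$ is large, then $F(m,v,N)$ carries nearly all the mass of every $\mu_k$. The constants implied by $\ll$ and $\gg$ may depend on $\gamma$, $w$, $m$, and the parameters $\eta$ and $v$ below. They never depend on $k$.

\subsection{Estimates of covolumes}
Identify a polynomial $Q$ of degree at most $m$ with its coefficient vector $(q_0(Q),\ldots,q_m(Q))$. Let $p_i(Q)=Q^{(i)}(\gamma)/i!$. Given $Y\geq1$, define
\begin{align*}
g(y)Q&=Y^{-1}\big(Y^{u+1}Q(\gamma+\delta y),\,p_1(Q),\ldots,p_m(Q)\big),&&y\in\R,\\
h(z)Q&=Q(X-z/B),&&z\in\Q_2.
\end{align*}
These linear maps are invertible, and their entries are polynomials of degree at most $m$ in $y$ and $z$.

\begin{ut}\label{t4}
Let $\eta>0$. For all $k\in\N$, all $Y\geq1$, and all $\mathbf v=Q_1\wedge\dots\wedge Q_j\neq0$ with $1\leq j\leq d$ and $Q_1,\ldots,Q_j\in\Z[\frac12]^d$,
$$\sup_{y\in[0,1]}\|g(y)\mathbf v\|\cdot\sup_{z\in\Z_2}\|h(z)\mathbf v\|_2\gg Y^{-d\eta}.$$
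\end{ut}

\begin{proof}
We will bound the two suprema from below, and then compare their product with a covolume in a lattice that has no short vectors.

The letter $I$ ranges over the $j$-element subsets of $\{0,\ldots,m\}$. Put
$$q_I(\mathbf v)=\det\big(q_i(Q_l)\big)_{i\in I,\,l\leq j},\qquad p_I(\mathbf v)=\det\big(p_i(Q_l)\big)_{i\in I,\,l\leq j},$$
and let $\sigma(I)=\sum_{i\in I}i-j(j-1)/2$. Note that $\sigma(I)\geq0$.

\begin{ucl}
$\displaystyle\sup_{y\in[0,1]}\|g(y)\mathbf v\|\gg Y^{-j}\max\{1,Y^{u+1}\delta^{\min I}\}\,|p_I(\mathbf v)|$ for every $I$.
\end{ucl}

\begin{proof}[Proof of Claim 1]
Let $i=\min I$. We have $Q(\gamma+\delta y)=\sum_l p_l(Q)\delta^ly^l$. So the coordinate of $g(y)\mathbf v$ indexed by $\{0\}\cup(I\setminus\{i\})$ is a polynomial in $y$ of degree at most $m$, in which $y^i$ has coefficient $Y^{-j}Y^{u+1}\delta^ip_I(\mathbf v)$. The supremum of its modulus on $[0,1]$ is $\gg$ the modulus of that coefficient. This suffices if $i=0$, since $Y\geq1$. If $i>0$, we also use that the coordinate indexed by $I$ equals $Y^{-j}p_I(\mathbf v)$.
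\end{proof}

\begin{ucl}
$\displaystyle\sup_{z\in\Z_2}\|h(z)\mathbf v\|_2\gg B^{\sigma(I)}|q_I(\mathbf v)|_2$ for every $I$.
\end{ucl}

\begin{proof}[Proof of Claim 2]
For $\mathbf a=R_1\wedge\dots\wedge R_j$ with $R_l\in\Q_2^d$, consider the Wronskian
$$W_{\mathbf a}=\det\big(R_l^{(i)}/i!\big)_{0\leq i<j,\ 1\leq l\leq j}.$$
This polynomial depends linearly on $\mathbf a$. It is non-zero when $\mathbf a\neq0$, because the characteristic is zero. The decomposable vectors of norm $1$ form a compact set, and therefore
$$\sup_{z\in\Z_2}|W_{\mathbf a}(z)|_2\gg\|\mathbf a\|_2$$
for all decomposable $\mathbf a$. Apply this with $R_l(X)=Q_l(-X/B)$. Since $|1/B|_2=B$,
$$|q_I(\mathbf a)|_2=B^{\sum_{i\in I}i}\,|q_I(\mathbf v)|_2\quad\text{and}\quad|W_{\mathbf a}(z)|_2=B^{j(j-1)/2}\,|W_{\mathbf v}(-z/B)|_2.$$
The claim follows because $W_{\mathbf v}(-z/B)$ is the coordinate of $h(z)\mathbf v$ indexed by $\{0,\ldots,j-1\}$.
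\end{proof}

Next we replace the factors in Claims 1 and 2 by products of weights attached to single coordinates. Write $Y=B^s$ with $s\geq0$, and let $L=\lfloor m/n\rfloor$. For $0\leq l\leq L$ put $n_l=\min\{n,d-ln\}$ and
$$\varphi_l=\begin{cases}\min\{1,(s-ln)^+/n_l\}&\text{if }s\leq d\\ s/d&\text{if }s>d.\end{cases}$$
Then $\varphi_0\geq\dots\geq\varphi_L\geq0$, and
\begin{equation}\label{e1}
\sum_{i=l}^Ln_i\varphi_i\leq(s-ln)^+\qquad(0\leq l\leq L).
\end{equation}
Indeed, equality holds if $s\leq d$, and otherwise the sum is $s(d-ln)/d\leq s-ln$. For $0\leq i\leq m$ define
$$b_i=\begin{cases}dn_i\varphi_i&\text{if }i\leq L\\0&\text{if }i>L\end{cases}\qquad\text{and}\qquad c_i=s-d\varphi_{\lfloor i/n\rfloor}.$$
The $b_i$ are non-negative, and $c_0\leq\dots\leq c_m$. Write $b(I)=\sum_{i\in I}b_i$ and $c(I)=\sum_{i\in I}c_i$.

\begin{ucl}
$B^{b(I)}\leq\max\{1,Y^{u+1}\delta^{\min I}\}$ and $c(I)\leq\sigma(I)$ for every $I$.
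\end{ucl}

\begin{proof}[Proof of Claim 3]
Let $l=\min I$. If $l>L$ then $b(I)=0$. Suppose $l\leq L$. Then either $l=0$, or $m\geq n$ and hence $u\geq w$. In both cases \eqref{e1} and $d\leq u+1$ give
$$b(I)\leq(u+1)(s-ln)^+\leq\big(s(u+1)-ln(w+1)\big)^+.$$
This is the first inequality.

The second is clear for $s\geq d$, where every $c_i$ is $0$. As a function of $s$, the sum $c(I)$ is affine between consecutive points of $\{0,n,\ldots,Ln,d\}$. So we may assume that $s$ is one of these integers. Then $c_i=s-d$ for $i<s$, and $c_i=s$ for $i\geq s$. Let $I=\{i_1<\dots<i_j\}$, and let $\nu$ be the number of its elements below $s$. We have $c(I)=js-\nu d$ and $j-\nu\leq d-s$. In the sum $\sigma(I)=\sum_{e=1}^j(i_e-e+1)$ all terms are non-negative, and those with $e>\nu$ are at least $s-\nu$. Hence
\[\sigma(I)-c(I)\geq(j-\nu)(s-\nu)-js+\nu d=\nu\big(d-s-(j-\nu)\big)\geq0.\qedhere\]
\end{proof}

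Now define a lattice of polynomials and an invertible linear map by
$$\Gamma=\bigoplus_{i=0}^m2^{\lceil kc_i\rceil}\Z\,X^i\qquad\text{and}\qquad\Phi(Q)=Y^{-1}\big(B^{b_0}p_0(Q),\ldots,B^{b_m}p_m(Q)\big).$$

\begin{ucl}
$\|\Phi(Q)\|\gg Y^{-\eta}$ for every non-zero $Q\in\Gamma$.
\end{ucl}

\begin{proof}[Proof of Claim 4]
Write $Q=f^lR$, where $f$ does not divide $R$. Then $0\leq l\leq L$. Put
$$G=B^{d\varphi_l}\qquad\text{and}\qquad\beta=2^{\lceil kc_{ln}\rceil}.$$
We have $\beta\geq Y/G$ and $B^{b_l}=G^{n_l}$. Also $1\leq G\leq Y^d$ by \eqref{e1}.

Since $f^l$ is a monic integer polynomial of degree $ln$, the coefficients of $R$ are fixed integer combinations of the $q_i(Q)$ with $i\geq ln$. These $q_i(Q)$ lie in $\beta\Z$, because $(c_i)$ is non-decreasing. So the remainder of $R$ modulo $f$ has the form $\beta P$, where
$$P\in\Z[X]\setminus\{0\},\qquad\deg P\leq n_l-1,\qquad\beta H(P)\ll H(Q).$$
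Moreover $H(Q)\ll\max_i|p_i(Q)|$ and $p_l(Q)=f'(\gamma)^l\beta P(\gamma)$. It follows that
$$\|\Phi(Q)\|\gg\max\big\{H(P)/G,\ G^{n_l-1}|P(\gamma)|\big\}.$$
If $H(P)\geq G$, the first term is at least $1$. If $H(P)<G$, Proposition \ref{p1}(c) shows that the second term is $\gg G^{-\eta/d}\geq Y^{-\eta}$.
\end{proof}

Let $V$ be the rational span of $Q_1,\ldots,Q_j$, and let $\mathbf v_0$ be the exterior product of a $\Z$-basis of $\Gamma\cap V$. Each $Q_l$ becomes an element of $\Gamma$ when multiplied by a large power of $2$. So $\mathbf v=\zeta\mathbf v_0$ for a non-zero $\zeta\in\Z[\frac12]$. As $|\zeta|\,|\zeta|_2\geq1$, we may assume $\mathbf v=\mathbf v_0$.

The subgroup $\Gamma\cap V$ is primitive in $\Gamma$. Thus the integers $q_I(\mathbf v)\prod_{i\in I}2^{-\lceil kc_i\rceil}$ have no common factor, and one of them is odd. For that $I$ we have $|q_I(\mathbf v)|_2\geq2^{-d}B^{-c(I)}$. By Claims 2 and 3,
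$$\sup_{z\in\Z_2}\|h(z)\mathbf v\|_2\gg1.$$
By Claims 1 and 3,
$$\sup_{y\in[0,1]}\|g(y)\mathbf v\|\gg\max_IY^{-j}B^{b(I)}|p_I(\mathbf v)|.$$
The right side is comparable to the covolume of the rank $j$ lattice $\Phi(\Gamma\cap V)$ in its real span. By Claim 4 and Minkowski's convex body theorem, that covolume is $\gg Y^{-j\eta}\geq Y^{-d\eta}$. This proves Theorem \ref{t4}.
\end{proof}

\begin{uc}\label{c5}
If $v>u$, then $\displaystyle\lim_{N\to\infty}\ \sup_{k\in\N}\ \mu_k\big(\R\setminus F(m,v,N)\big)=0$.
\end{uc}

\begin{proof}
For $i\geq0$, let $E_i$ be the set of $x$ such that $|P(x)|<2^{-iv}$ for some $P\in\Z[X]$ with $\deg P\leq m$ and $2^i\leq H(P)<2^{i+1}$. The complement of $F(m,v,N)$ is covered by the $E_i$ with $2^{i+1}>N$. So it is enough to bound $\sup_k\mu_k(E_i)$ by the terms of a convergent series.

Fix $i$ and $k$. Define $Y\geq2^i$ by $Y^{u+1}=2^{i(v+1)}$, and let $\kappa=1-\frac{u+1}{v+1}>0$. Then
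$$2^i/Y=Y^u2^{-iv}=Y^{-\kappa}.$$
For $z\in\Z_2$, let $r(z)$ be the element of $\{0,\frac1B,\ldots,\frac{B-1}B\}$ such that $r(z)-z/B\in\Z_2$. The map $(y,z)\mapsto x=\gamma+r(z)+\delta y$ sends the measure on $[0,1]\times\Z_2$ to $\mu_k$.

Suppose that $x\in E_i$, as witnessed by $P$. The polynomial $Q(X)=P(X+r(z))$ is a non-zero element of $\Z[\frac12]^d$. Since $h(z)Q=P(X+r(z)-z/B)$ has coefficients in $\Z_2$, we have $\|h(z)Q\|_2\leq1$. Also $Q(\gamma+\delta y)=P(x)$, and $|p_l(Q)|\ll H(P)$ for all $l$. Hence $\|g(y)Q\|\ll Y^{-\kappa}$.

By Theorem \ref{t4} with $\eta=\kappa/(2d)$, Proposition \ref{p2} applies with $\rho\gg Y^{-\kappa/2}$. We conclude that $\mu_k(E_i)\ll Y^{-\theta\kappa/2}\leq2^{-i\theta\kappa/2}$, uniformly in $i$ and $k$.
\end{proof}

\section{Stratifying the real line}

A \textit{bound} is a triple $(m,v,N)$ with $m,N\in\N$ and $v>m$. For a finite set $\alpha$ of bounds, let
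$$F_\alpha=\bigcap_{(m,v,N)\in\alpha}F(m,v,N),$$
with $F_\varnothing=\R$. The \textit{stratum} of $\alpha$ is
$$K_\alpha=\{x\in\R:\lambda(J\cap F_\alpha)>0\text{ for every open interval }J\ni x\}.$$

\begin{obs}\label{o1}
$K_\alpha$ is a closed subset of $F_\alpha$, and $\lambda(F_\alpha\setminus K_\alpha)=0$. An open set $J$ meets $K_\alpha$ if and only if $\lambda(J\cap F_\alpha)>0$. If $\beta\subset\alpha$ then $K_\alpha\subset K_\beta$.
\end{obs}

\begin{proof}
$K_\alpha$ is the support of the restriction of $\lambda$ to the closed set $F_\alpha$.
\end{proof}

\begin{obs}\label{o2}
If $v>m$, then $\bigcup_{N\in\N}K_{\alpha\cup\{(m,v,N)\}}$ is dense in $K_\alpha$.
\end{obs}

\begin{proof}
By Proposition \ref{p1}(b) and Remark \ref{r1}, almost every point lies in $F(m,v,N)$ for some $N$. Now apply Observation \ref{o1}.
\end{proof}

So any rate $v>m$ can be imposed in degree $m$, provided it starts late enough. The next theorem says that any rate not required by $\alpha$ can be violated at a late height, without leaving $K_\alpha$. It plays the part of the nowhere density theorem in \cite[Section 4]{lip}.

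\begin{ut}\label{t6}
Let $\alpha$ be a finite set of bounds, $n\in\N$, and $v_0>0$. Suppose that $v_0<v$ for every $(m,v,N)\in\alpha$ with $m\geq n$. Then $K_\alpha\cap F(n,v_0,M)$ is nowhere dense in $K_\alpha$ for every $M\in\N$.
\end{ut}

\begin{proof}
Let $J$ be an open interval meeting $K_\alpha$. Since $F(n,v_0,M)$ is closed, we only need a point of $J\cap K_\alpha$ outside it. After shrinking $J$, we may assume that $J\subset(\gamma,\gamma+1)$ for some $\gamma\in2^{1/n}+\Z$, and that still
$$\varepsilon:=\lambda(J\cap F_\alpha)>0.$$
The number $\gamma$ is an algebraic integer of degree $n$. Choose $w>v_0$ such that $w<v$ for all $(m,v,N)\in\alpha$ with $m\geq n$. Let $\mu_k$ be the measures of Section 3 for $\gamma$ and $w$.

Corollary \ref{c5} applies to each bound in $\alpha$. So there is $N'$ such that the set
$$F'=\bigcap_{(m,v,N)\in\alpha}F(m,v,N')$$
satisfies $\mu_k(\R\setminus F')<\varepsilon/2$ for all $k$. Among the inequalities that define $F_\alpha$, only finitely many involve a polynomial of height less than $N'$. Let $E$ be the set of points of $J$ that satisfy these. Then
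$$E\cap F'\subset J\cap F_\alpha\subset E.$$
The boundary of $E$ is finite, so $\mu_k(E)\to\lambda(E)\geq\varepsilon$ by Remark \ref{r2}. Thus $\mu_k(J\cap F_\alpha)>0$ for all large $k$. By absolute continuity and Observation \ref{o1}, also $\mu_k(J\cap K_\alpha)>0$.

For each large $k$, then, $J\cap K_\alpha$ contains a point $x=\gamma+r+\delta y$ of the form considered in Section 3. The polynomial $P(X)=B^nf(X-r)$ has integer coefficients and degree $n$. It satisfies
$$B^n\leq H(P)\ll B^n\qquad\text{and}\qquad|P(x)|=B^n|f(\gamma+\delta y)|\ll B^n\delta=B^{-nw}.$$
Since $w>v_0$, for large $k$ we get $H(P)\geq M$ and $|P(x)|<H(P)^{-v_0}$. Hence $x\notin F(n,v_0,M)$.
\end{proof}

\section{Proof of Theorem \ref{t1}}

We now arrange the strata in a binary tree. Along a branch, one $G_\delta$-condition in each degree decides whether there will be infinitely many dips in that degree.

\begin{ut}\label{t7}
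For each $n\in\N$, let $Z_n\subset2^\omega$ be a $G_\delta$-set and let $v_n\geq n$ be a real number. Let $J$ be a non-empty open interval. There is a continuous map $\psi:2^\omega\to J$ such that each $\psi(a)$ is transcendental and
$$w_m(\psi(a))=\max\big(\{m\}\cup\{v_n:n\leq m\text{ and }a\in Z_n\}\big)\qquad\text{for all }m\in\N.$$
\end{ut}

\begin{proof}
Choose a set of strings $D_n$ for $Z_n$ as in Proposition \ref{p3}(a). Say that $n$ is \textit{active} at a string $s$ if $n\leq|s|$ and $s\in D_n$. Thus $a\in Z_n$ if and only if $n$ is active at infinitely many initial segments of $a$. Let $(m_l,q_l)_{l\in\N}$ list all pairs $(m,q)\in\N\times\Q$ with $q>m$.

To each finite binary string $s$ we assign a finite set of bounds $\alpha_s$ and an open interval $J_s$ that meets $K_{\alpha_s}$. Start with $\alpha_\varnothing=\varnothing$ and $J_\varnothing=J$. Let $s$ have length $i\geq1$, and suppose that its immediate predecessor $s'$ has been dealt with. There are three steps.

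\begin{enumerate}[label=(\roman*)]
\item Delete from $\alpha_{s'}$ every bound $(m,q,N)$ such that $q\leq v_n$ for some $n\leq m$ active at $s$. Call the remaining set $\beta$. By Observation \ref{o1}, $J_{s'}$ meets $K_\beta$.

\item If $n$ is active at $s$, then $K_\beta\cap F(n,v_n,i)$ is nowhere dense in $K_\beta$ by Theorem \ref{t6}. There are finitely many such $n$, and the sets $F(n,v_n,i)$ are closed. So we can choose an open interval $J_s$ of length less than $1/i$ which meets $K_\beta$ and satisfies
$$\overline{J_s}\subset J_{s'}\setminus\bigcup\{F(n,v_n,i):n\text{ is active at }s\}.$$

\item Using Observation \ref{o2} $i$ times, choose $N_1,\ldots,N_i$ so that $J_s$ meets the stratum of
$$\alpha_s=\beta\cup\{(m_l,q_l,N_l):l\leq i\}.$$
\end{enumerate}

Let $\psi(a)$ be the unique point of $\bigcap_{i\geq1}\overline{J_{a\restriction i}}$. Then $\psi$ is continuous and takes values in $J$. Fix $a\in2^\omega$ and $m\in\N$. Put $\xi=\psi(a)$, and let $M$ be the maximum in the statement.

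Let $q>M$ be rational, say $(m,q)=(m_l,q_l)$. Choose $i\geq l$ so large that each $n\leq m$ which is active at some $a\restriction i'$ with $i'\geq i$ satisfies $a\in Z_n$. All such $n$ have $v_n\leq M<q$. Therefore the bound $(m,q,N)$ added in step (iii) at $a\restriction i$ is never deleted along $a$. So $J_{a\restriction i'}$ meets the closed set $F(m,q,N)$ for every $i'\geq i$, and hence $\xi\in F(m,q,N)$. As $m$ and $q>M$ were arbitrary, Remark \ref{r1} shows that $\xi$ is transcendental and $w_m(\xi)\leq M$.

Conversely, $w_m(\xi)\geq m$ by Proposition \ref{p1}(a). If $n\leq m$ and $a\in Z_n$, then step (ii) gives $\xi\notin F(n,v_n,i)$ for infinitely many $i$. Thus $w_m(\xi)\geq w_n(\xi)\geq v_n$. We conclude that $w_m(\xi)=M$.
\end{proof}

To prove Theorem \ref{t1}, we first recall the upper bounds. Within the transcendental numbers,
$$S=\bigcup_{c\in\N}\bigcap_{n\in\N}\{w_n<cn\}\qquad\text{and}\qquad T=\Big(\bigcap_{n\in\N}\bigcup_{c\in\N}\{w_n<c\}\Big)\setminus S.$$
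So $S$ is $\Sig_4$ and $T$ is $\Pii_4$ by Remark \ref{r1}.

Now let $Z\subset2^\omega$ be any $\Pii_4$-set, and let $J$ be a non-empty open interval. Take sets $Z_n$ as in Proposition \ref{p3}(b), and apply Theorem \ref{t7} with $v_n=2^n$. All exponents of $\psi(a)$ are finite. If $a\in Z$, then $w_n(\psi(a))=2^n$ for infinitely many $n$. If $a\notin Z$, then $w_n(\psi(a))=n$ for all large $n$. Hence
\begin{equation}\label{e2}
\psi[Z]\subset J\cap T_\infty\qquad\text{and}\qquad\psi[2^\omega\setminus Z]\subset J\cap S_1.
\end{equation}
In particular $\psi^{-1}[T]=Z$ and $\psi^{-1}[S]=2^\omega\setminus Z$. So $T$ is everywhere $\Pii_4$-complete and $S$ is everywhere $\Sig_4$-complete. This proves Theorem \ref{t1}.

For Corollary \ref{c2}, choose $Z$ to be $\Pii_4$ and not $\Sig_4$. If $T\subset E\subset\R\setminus S$, then $\psi^{-1}[E]=Z$ by \eqref{e2}. So $E$ is not $\Sig_4$.\hfill$\blacksquare$

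\begin{ur}
Mahler's classes of complex numbers are defined by the same conditions, and the upper bounds are proved in the same way. Regarding $\psi$ as a map into $\mathbb C$ gives Theorem \ref{t1} for these classes too.
\end{ur}

\section{Proof of Theorem \ref{t3}}

We will use the following case of Steel's theorem.

\begin{up}[{\cite[Theorem 2]{ste}}]\label{p4}
Let $\nu\geq3$, and let $E_0$ and $E_1$ be first category subsets of $2^\omega$. Suppose that $E_0\cap O$ and $E_1\cap O$ are $\Pii_\nu$ and not $\Sig_\nu$, for every non-empty open $O\subset2^\omega$. Then some homeomorphism of $2^\omega$ maps $E_0$ onto $E_1$.
\end{up}

\begin{ut}\label{t8}
If $t,\tau\in[1,\infty)$, then $S_t$ and $T_\tau$ are everywhere $\Pii_5$-complete. The set $T_\infty$ is everywhere $\Pii_4$-complete.
\end{ut}

\begin{proof}
Within the transcendental numbers, $S_t$ is the intersection of
$$\bigcap_{p\in\N}\bigcup_{N\in\N}\bigcap_{n\geq N}\{w_n<(t+\tfrac1p)n\}\qquad\text{and}\qquad\bigcap_{p,N\in\N}\ \bigcup_{n\geq N}\{w_n\geq(t-\tfrac1p)n\}.$$
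By Remark \ref{r1} the first set is $\Pii_5$ and the second is $\Pii_4$. Replacing $(t\pm\frac1p)n$ by $n^{\tau\pm1/p}$ and intersecting with $T$, we see that $T_\tau$ is also $\Pii_5$. Similarly
$$T_\infty=T\cap\bigcap_{p,N\in\N}\ \bigcup_{n\geq N}\{w_n\geq n^p\}$$
is $\Pii_4$. It is everywhere $\Pii_4$-complete by \eqref{e2}.

Let $Z\subset2^\omega$ be a $\Pii_5$-set, and let $J$ be a non-empty open interval. Write $2^\omega\setminus Z=\bigcup_{p\in\N}W_p$, where each $W_p$ is $\Pii_4$. Partition $\N$ into infinite sets $\Lambda_0,\Lambda_1,\ldots$. For $n\in\Lambda_0$ put $Z_n=2^\omega$ and $\varepsilon_n=0$. For $p\geq1$, use Proposition \ref{p3}(b) to choose $G_\delta$-sets $Z_n$, $n\in\Lambda_p$, such that
$$a\in W_p\iff a\in Z_n\text{ for infinitely many }n\in\Lambda_p,$$
and put $\varepsilon_n=1/p$ for $n\in\Lambda_p$. For each $a\in2^\omega$ the set $\{n:a\in Z_n\}$ is infinite. Let $\varepsilon(a)$ be the upper limit of $\varepsilon_n$ along it. Then $\varepsilon(a)=0$ if and only if $a\in Z$.

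Apply Theorem \ref{t7} with $v_n=(t+\varepsilon_n)n$. We have $w_n(\psi(a))\geq v_n$ whenever $a\in Z_n$, so $w(\psi(a))\geq t+\varepsilon(a)$. If $c>t+\varepsilon(a)$, then $v_n\leq cn$ for all but finitely many $n$ with $a\in Z_n$. Consequently $w_m(\psi(a))\leq cm$ for all large $m$. Thus $w(\psi(a))=t+\varepsilon(a)$, and $\psi^{-1}[J\cap S_t]=Z$.

Next apply Theorem \ref{t7} with $v_n=n^{\tau+\varepsilon_n}\log(3n)$. All exponents of $\psi(a)$ are finite, and $w_n(\psi(a))/n\geq\log(3n)$ for $n\in\Lambda_0$. So $\psi(a)\in T$. The preceding argument, with $n^c$ in place of $cn$, shows that $\psi(a)$ has order $\tau+\varepsilon(a)$. Therefore $\psi^{-1}[J\cap T_\tau]=Z$.
\end{proof}

Identify $\R\setminus\Q$, by a homeomorphism, with the complement of a countable dense subset of $2^\omega$. It is a dense $G_\delta$-set in both $\R$ and $2^\omega$. So for $\nu\geq3$, a set of irrationals is $\Pii_\nu$ (or $\Sig_\nu$) in one of these spaces exactly when it is so in the other.

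The sets $S_t$, $T_\tau$, $T_\infty$ and $T$ consist of irrationals. They are of first category in $2^\omega$, because they miss the dense $G_\delta$-set of Liouville numbers $\{w_1=\infty\}$. By Theorem \ref{t8}, Proposition \ref{p4} applies with $\nu=5$ to any two of the sets $S_t$ and $T_\tau$ with $t,\tau<\infty$. Since $T$ is everywhere $\Pii_4$-complete by Section 5, it also applies with $\nu=4$ to $T$ and $T_\infty$. This proves Theorem \ref{t3}.\hfill$\blacksquare$

\end{document}
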